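# Pattern Matching with Edits and Wildcards

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study approximate pattern matching with wildcards under the edit distance. The input is a pattern $P$ of length $m$, a text $T$ of length $n$, and a threshold $k$, and the task is to report every position of $T$ at which a fragment within edit distance $k$ of $P$ starts. Under the Hamming distance, the problem is solvable in $\tilde O(nk)$ time for any number of wildcards. Under the edit distance, the best worst-case bound has been $\tilde O(n\sqrt{km})$ since [Akutsu, IPL'95], even for constant $k$.

Our main contribution is an explanation of this gap. Already for *two* edits, a binary alphabet, and a text without wildcards, an $O(n^\alpha)$-time algorithm would multiply $N\times N$ Boolean matrices in $O(N^{2\alpha})$ time and solve 3SUM in $\tilde O(N^{(1+4\alpha)/3})$ time. Under the combinatorial clique conjecture, Akutsu's bound is optimal for combinatorial algorithms, up to subpolynomial factors, for every fixed $k\ge2$ and for $k=m^\kappa$ with any $0<\kappa<1$. For unrestricted algorithms, we prove that matching with constantly many edits has the same exponent as answering $n$ arbitrary longest common extension queries with wildcards.

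We also show that the restriction to combinatorial algorithms is necessary. Using the data structure for thin matrix products of [Alman and Vassilevska Williams, 2026], we give a deterministic algorithm with runtime $\tilde O(nk\,(m/k)^{0.4992})$. This is polynomially faster than Akutsu's algorithm whenever $k\le m^{1-\Omega(1)}$.

## 1 Introduction

A *wildcard* $\lozenge$ is a character that matches every character. Wildcards model positions of a string that are known to be unreliable or irrelevant, whereas a distance threshold models errors at unknown positions.

Each feature is cheap to support on its own. Following Fischer and Paterson [FP74], the exact occurrences of a length-$m$ pattern $P$ in a length-$n$ text $T$ can be found in $O(n\log m)$ time for any number of wildcards [CH02, CC07]. Without wildcards, the occurrences with at most $k$ edits (insertions, deletions, and substitutions) can be found in $O(nk)$ time [LV89], or in $\tilde O(n+k^3\cdot n/m)$ time [Koc26]. Throughout, $\tilde O(\cdot)$ hides factors polylogarithmic in the input size.

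Wildcards also combine well with substitutions. Clifford et al. [CEPR10] find the occurrences with at most $k$ mismatches in $\tilde O(nk)$ time. If only the pattern has wildcards, $\tilde O(n\sqrt k)$ time suffices [FJX24]. For a pattern with $D$ wildcards forming $G$ maximal groups, Bathie, Charalampopoulos, and Starikovskaya [BCS24] achieve $O(n+(D+k)(G+k)\cdot n/m)$ time. In particular, the Hamming version of the problem takes near-linear time for every constant $k$.

Nothing comparable is known once insertions and deletions are allowed. Akutsu [Aku95] gave an $\tilde O(n\sqrt{km})$-time algorithm in 1995. Bathie et al. [BBC+24] refined this to $\tilde O(nk+n\sqrt{kG})$, which is the same bound when $G=\Theta(m)$. Both algorithms take about $n\sqrt m$ time in the worst case even for constant $k$; see Table 1. We ask whether this is inherent, or whether edits, like mismatches, can be combined with wildcards in $\tilde O(n\cdot\mathrm{poly}(k))$ time.

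**Table 1.** Results on pattern matching with wildcards.

| Errors | Time complexity | $\lozenge$ in | Reference |
|---|---|---|---|
| none | $O(n\log m)$ | $P$ and $T$ | [CH02, CC07] |
| $k$ mismatches | $\tilde O(nk)$ | $P$ and $T$ | [CEPR10] |
| $k$ mismatches | $\tilde O(n\sqrt k)$ | $P$ | [FJX24] |
| $k$ mismatches | $O(n+(D+k)(G+k)\,n/m)$ | $P$ | [BCS24] |
| $k$ edits | $\tilde O(nk\,(m/k)^{1/2})$ | $P$ and $T$ | [Aku95] |
| $k$ edits | $\tilde O(nk+n\sqrt{kG})$ | $P$ and $T$ | [BBC+24] |
| $k$ edits | $\tilde O(nk\,(m/k)^{0.4992})$ | $P$ and $T$ | Theorem 1.4 |

**Reduction to longest common extensions.** An *LCEW query* (longest common extension with wildcards) specifies a position in each of two strings. It asks for the greatest length for which the fragments starting at these positions match. Both known algorithms run the Landau–Vishkin algorithm [LV89], which makes $O(nk)$ such queries.

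Conditional lower bounds for LCEW queries appear in [BBC+24]. They do not transfer to pattern matching, because a matching algorithm need not ask any such queries.

**Our results.** We first show that two edits already make the problem hard.

**Theorem 1.1.** *Let $\alpha\ge1$. Suppose that the 2-edit occurrences of a pattern over $\{0,1,\lozenge\}$ in a length-$n$ text over $\{0,1\}$ can be computed in $O(n^\alpha)$ time. Then:*

*(a) two $N\times N$ Boolean matrices can be multiplied in $O(N^{2\alpha})$ time, by a combinatorial reduction;*

*(b) 3SUM on $N$ integers of absolute value $N^{O(1)}$ can be solved in $\tilde O(N^{(1+4\alpha)/3})$ time with high probability.*

*The same holds for every fixed $k\ge2$ if the pattern may use a third letter.*

Thus, an algorithm with runtime $f(k)\cdot n^{1+o(1)}$, for any function $f$, would multiply Boolean matrices in $N^{2+o(1)}$ time and solve 3SUM in $N^{5/3+o(1)}$ time. The quadratic 3SUM hypothesis was recently refuted, with exponent $1.9992$ [AV26] and then $1.9945$ [Maj26]. Part (b) does not rely on that hypothesis: it gives a polynomially superlinear lower bound as long as the exponent of 3SUM exceeds $5/3$.

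Following the customary informal convention, we call an algorithm *combinatorial* if it does not use fast matrix multiplication. The FFT is allowed, so the algorithms of [Aku95, BBC+24] qualify. The *combinatorial clique conjecture* (see [ABV15]) asserts that, for all $q\ge3$ and $\varepsilon>0$, no combinatorial algorithm detects a $q$-clique in a $V$-vertex graph in $O(V^{q-\varepsilon})$ time.

By Theorem 1.1(a), the case $q=3$ of the conjecture rules out combinatorial $O(n^{3/2-\varepsilon})$-time algorithms for every fixed $k\ge2$. Our next result gives the tight dependence on all parameters.

**Theorem 1.2.** *Fix $0<\kappa<1\le\mu\le\nu$ and $\varepsilon>0$. Consider instances in which the text has no wildcards, the pattern has at most $G$ groups of wildcards, $k=\Theta(G^\kappa)$, $m=\Theta(G^\mu)$, and $n=\Theta(G^\nu)$. Under the combinatorial clique conjecture, no combinatorial algorithm computes the $k$-edit occurrences in these instances in $O((n\sqrt{kG})^{1-\varepsilon})$ time, even over a three-letter alphabet.*

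This matches the bound of [BBC+24] and, for $\mu=1$, that of Akutsu. For unrestricted algorithms, we prove a converse to the Landau–Vishkin reduction that needs no hypothesis.

**Theorem 1.3.** *For every $\alpha\ge1$, the following statements are equivalent for randomised algorithms.*

1. *For every fixed $k$ and $\varepsilon>0$, the $k$-edit occurrences of a pattern over $\{0,1,\lozenge\}$ in a text over $\{0,1\}$ can be computed in $O(n^{\alpha+\varepsilon})$ time.*
2. *For every $\varepsilon>0$, any batch of $n$ LCEW queries on two strings of length at most $n$ can be answered in $O(n^{\alpha+\varepsilon})$ time.*
3. *For every $\varepsilon>0$, the $k$-edit occurrences can be computed in $O(k\,n^{\alpha+\varepsilon})$ time for all $k\ge1$, over integer alphabets and with wildcards in both strings.*

Finally, we show that algebraic techniques beat the combinatorial bound.

**Theorem 1.4.** *Let $P$ and $T$ be strings with wildcards, of lengths $m\le n$, and let $k\in[1..m]$. The $k$-edit occurrences of $P$ in $T$ can be computed deterministically in $\tilde O(nk\,(m/k)^{0.4992})$ time.*

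Two questions remain open. We do not determine the common exponent in Theorem 1.3, which is at most $1.4992$. Also, our lower bounds do not cover $k=1$.

**Technical overview.** A convolution aggregates the mismatches along an entire diagonal of the alignment graph. With two insertions, an alignment can instead enter a diagonal, follow it for a while, and leave it. We plant mismatches on the two neighbouring diagonals to dictate where it enters and where it leaves. These places depend on the starting position of the alignment, so different starting positions test different fragments of the pattern.

We capture this mechanism in an abstract problem. It has several *lanes* with obstacles, and a *barrier* is a left-to-right sequence of obstacles, one in each lane. Lemma 3.1 constructs a pattern and a text whose $k$-edit occurrences reveal exactly which shifts have no barrier. The construction forces an alignment to spend its whole budget on crossing the lanes, so it cannot pay for even one mismatch.

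Three lanes suffice for Theorem 1.1. For Theorem 1.2, the alignment crosses the lanes $\Theta(k)$ times, and each crossing tests one pair of partial cliques. For Theorem 1.3, the difficulty is that $n$ arbitrary queries must be encoded in strings of length about $n$. We use the additional lanes to steer each alignment through a hierarchy of nested intervals to the fragment that its query concerns.

Our algorithm has to compute inner products of long blocks at arbitrary shifts. The data structure of [AV26] handles only short vectors and no shifts. We bridge the two in the Fourier domain: on a coset of a subgroup of $d$ frequencies, the shift matters only through its residue modulo $d$ and a scalar factor.

Several ingredients are borrowed. The staggered layout in Lemma 4.1 follows Indyk's reduction from Boolean matrix multiplication to Hamming distances (see [GU18]). The 3SUM reduction uses the known self-reduction by sorting (see [LVWW16]), hashing in the spirit of [Păt10, KPP16], and witness isolation as in [Sei95]. Tables of block matches are used for LCEW queries in [Aku95, IR16, BBC+24].

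**Organisation of the paper.** Section 2 fixes the notation and defines barriers. Section 3 reduces barrier detection to pattern matching. Section 4 proves Theorem 1.1, and Section 5 proves Theorems 1.2 and 1.3. Section 6 presents the algorithm. Two routine reductions are deferred to Appendix A.

## 2 Preliminaries

We write $[i..j]$, $[i..j)$, and $(i..j)$ for intervals of integers, and $z+X$ for $\{z+x:x\in X\}$. Strings are indexed from $0$. Letters are polynomially bounded integers, and we work in the word RAM model with words of logarithmic size.

Two characters *match* if they are equal or one of them is $\lozenge$. An *alignment* of $P$ with a string $S$ pairs some characters of $P$ with characters of $S$, preserving their order. Its *edits* are the unpaired characters of $P$ (deletions), the unpaired characters of $S$ (insertions), and the pairs that do not match (substitutions). A position $i$ is a *$k$-edit occurrence* of $P$ in $T$ if $P$ has an alignment with at most $k$ edits with some fragment $T[i..j)$.

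**Fact 2.1** ([LV89, Aku95]; see also [BBC+24, Section 4.1]). *For $k\in[1..m]$, the $k$-edit occurrences of $P$ in $T$ can be computed in $O((n+m)k)$ time plus $k+1$ rounds of $O(n+m)$ LCEW queries on the reversals of $P$ and $T$.*

**Barriers.** All our lower bounds go through the following problem.

**Definition 2.2** (Lane systems). A *lane system* consists of sets $A_0,\dots,A_h\subseteq[0..M)$ and $B_0,\dots,B_h\subseteq[0..M')$, where $h\ge2$, together with a partition of $[0..M)$ into non-empty intervals called *legs*.

For a shift $s\in\mathbb Z$, an *obstacle in lane $\tau$* is an element $x\in A_\tau$ with $x+s\in B_\tau$. A *barrier* for $s$ is a sequence $x_0\le x_1\le\dots\le x_h$, contained in a single leg, in which each $x_\tau$ is an obstacle in lane $\tau$.

Only shifts in $(-M..M')$ can have barriers.

## 3 From Barriers to Edits

**Lemma 3.1.** *Consider a lane system with lanes $0,\dots,h$ and $r$ legs, and let $k=(2r-1)h$. In $O(h^2(M+M'))$ time, one can construct a pattern $P$ over $\{0,1,\lozenge\}$ of length $O(h^2M)$, a text $T$ over $\{0,1\}$ of length $O(h^2(M+M'))$, and positions $i_s$ for $s\in(-M..M')$, such that*

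$$i_s\text{ is a }k\text{-edit occurrence of }P\text{ in }T\iff s\text{ has no barrier}.$$

*For any $u,v\ge0$, the equivalence is preserved if we append $u$ copies of a new letter and then $v$ wildcards to $P$, append at least $u+v$ zeros to $T$, and increase $k$ by $u$.*

*Proof.* Let $w=2h+4$. Both strings consist of *slots* of length $w$, which are grouped into *cells*. A cell contains, in this order:

- $2h+1$ *entry slots*;
- the *lane slots* $0,\dots,h$;
- $2h+1$ *exit slots*;
- one *spare slot*.

A cell thus has length $p=(5h+4)w$. The pattern has a cell for each $x\in[0..M)$, and the text has a cell for each $y\in[-M..M+M']$. Let $i_s=(s+M)p$ be the first position of text cell $s$.

Every slot of the text consists of two ones followed by $w-2$ zeros, with one exception: if $y\in B_\tau$, then lane slot $\tau$ of cell $y$ has an additional $1$ at offset $h+3$. Both neighbours of this $1$ are zeros. Hence, the string $11$ occurs in $T$ exactly at the starts of slots.

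The pattern consists of wildcards, except for the following characters.

- In the first cell of each leg, each entry slot has $11$ at offsets $0$ and $1$. These $2h+1$ copies of $11$ form the *entry gate* of the leg.
- In the last cell of each leg, each exit slot has $11$ at offsets $w-h$ and $w-h+1$. These copies form the *exit gate* of the leg.
- The *probe* $(x,\tau)$ is the position at offset $h+3-\tau$ in lane slot $\tau$ of cell $x$. It holds $0$ if $x\in A_\tau$.

All probes of a leg lie between its two gates.

Fix $s$, and consider alignments of $P$ with fragments starting at $i_s$. If $P[a]$ is paired with $T[b]$, we call $b-a-i_s$ the *drift* at $a$. It equals the number of preceding insertions minus the number of preceding deletions. At drift $\delta\in[0..h]$, the probe $(x,\tau)$ faces offset $h+3-\tau+\delta\in[3..w)$ of lane slot $\tau$ in text cell $x+s$. Therefore:

$(\ast)$ At drift $\delta\in[0..h]$, the probe $(x,\tau)$ mismatches if and only if $\delta=\tau$ and $x$ is an obstacle in lane $\tau$.

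**Case (I): $s$ has no barrier.** We align each leg greedily, starting at drift $0$, where its entry gate matches. Whenever the next character of $P$ is a probe that would mismatch, we make one insertion just before it.

By $(\ast)$, the probes that trigger insertions are obstacles in lanes $0,1,2,\dots$, in this order. Any $h+1$ of them would form a barrier. Hence, the drift never exceeds $h$, and all probes match.

Just before the exit slots of the last cell of the leg, we make insertions until the drift is $h$. The exit gate then matches. Unless this is the last leg, we delete $h$ wildcards of the spare slot and so return to drift $0$. The total number of edits is $rh+(r-1)h=k$.

**Case (II): $s$ has a barrier.** Suppose that some alignment has at most $k$ edits. Call a copy of $11$ in a gate *clean* if it is paired with two consecutive ones of $T$. A copy that is not clean has a deleted or substituted character, or an insertion between its two characters. The drift at a clean copy is congruent modulo $w$ to $0$ in an entry gate and to $h$ in an exit gate.

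Choose a clean copy in each gate that has one, and let $b$ be the number of gates that have none. Each of these $b$ gates contains at least $2h+1$ edits. Among the $2r-1$ pairs of consecutive gates, at least $2r-1-2b$ have two chosen copies. Between these two copies the drift changes by $\pm h$ modulo $w$, which takes at least $h$ edits because $w>2h$. All the edits counted so far are distinct, so their number is at least

$$(2h+1)b+(2r-1-2b)h=k+b.$$

It follows that $b=0$, that there are exactly $h$ edits between consecutive chosen copies, and that there are no other edits. In particular, the first chosen copy has drift $0$. Since $w>2h$, the edits from an entry gate to the next exit gate are $h$ insertions, and those from an exit gate to the next entry gate are $h$ deletions. Consequently, within each leg, every probe is paired with a matching character, and the drift at the probes is non-decreasing and lies in $[0..h]$.

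Let $x_0\le\dots\le x_h$ be a barrier, and let $f(\tau)$ be the drift at the probe $(x_\tau,\tau)$. These probes appear in $P$ in the order of $\tau$, so $f$ is a non-decreasing map from $[0..h]$ to itself. Such a map has a fixed point $\tau$. By $(\ast)$, the probe $(x_\tau,\tau)$ mismatches, a contradiction.

**Padding.** The alignment of Case (I) extends to the padded pattern with $u$ substitutions. Conversely, each copy of the new letter costs an edit. An alignment of the padded pattern with at most $k+u$ edits thus restricts to an alignment of $P$ with at most $k$ edits. The appended zeros create no new occurrence of $11$, so Case (II) applies unchanged. ∎

## 4 Lower Bounds for Two Edits

With three lanes and one leg, Lemma 3.1 gives $k=2$. We now prove both parts of Theorem 1.1 for this value. The extension to any fixed $k\ge2$ follows from the padding statement of the lemma.

### 4.1 Boolean Matrix Multiplication

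We state the construction in a general form, which we reuse in Section 5.1.

**Lemma 4.1.** *Consider sets $X_c^\tau,Y_j^\tau\subseteq[0..d)$ for $c\in[0..R)$, $j\in[0..J)$, and $\tau\in[1..t]$. Call a pair $(c,j)$ good if $X_c^\tau\cap Y_j^\tau\ne\emptyset$ for all $\tau$. Let $L=td+2$.*

*In $O((R+J)L)$ time, one can construct a lane system with $h=t+1$, $M=R(L+1)$, $M'=JL$, and $\lceil R/L\rceil$ legs, in which a shift $s$ has a barrier if and only if $s=jL-c(L+1)$ for a good pair $(c,j)$.*

*Proof.* Call $[c(L+1)..(c+1)(L+1))$ *row $c$*, and call $[jL..(j+1)L)$ *column $j$*. Each leg consists of $L$ consecutive rows, except that the last leg may be shorter. Define

$$A_0=\{c(L+1):c\in[0..R)\},\qquad B_0=\{jL:j\in[0..J)\},$$

$$A_h=(L-1)+A_0,\qquad B_h=(L-1)+B_0,$$

and, for $\tau\in[1..t]$,

$$A_\tau=\bigcup_c\big(c(L+1)+1+(\tau-1)d+X_c^\tau\big),\qquad B_\tau=\bigcup_j\big(jL+1+(\tau-1)d+Y_j^\tau\big).$$

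Row $c$ contains an obstacle in lane $0$ if and only if $c(L+1)+s=jL$ for some $j\in[0..J)$. The same condition characterises obstacles in lane $h$. It implies $c\equiv-s\pmod L$, so it holds for at most one row in each leg. Hence, every barrier lies within a single row $c$, and $s=jL-c(L+1)$ for some $j$.

For this shift, the obstacles of row $c$ in lane $\tau\in[1..t]$ correspond to the elements of $X_c^\tau\cap Y_j^\tau$. Within a row, obstacles in different lanes are ordered by lane. Thus, the row contains a barrier exactly when $(c,j)$ is good. ∎

**Proof of Theorem 1.1(a).** Apply Lemma 4.1 with $t=1$ and $d=R=J=N$. Let $X_c^1$ be the support of row $c$ of the first matrix, and let $Y_j^1$ be the support of column $j$ of the second. The good pairs are the non-zero entries of the product.

Since $R<L$, there is a single leg, and distinct pairs $(c,j)$ give distinct shifts. Lemma 3.1 yields strings of length $O(N^2)$ whose 2-edit occurrences determine the product. ∎

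### 4.2 3SUM

We are given sets $X,Y,Z$ of at most $N$ integers each, and we seek a *solution*, that is, a triple $(x,y,z)\in X\times Y\times Z$ with $x+y+z=0$. Let $g=\lceil N^{1/3}\rceil$. A *batch* consists of a set $X'\subseteq X$ and sets $Y_j\subseteq Y$ and $Z_j\subseteq Z$ for $j\in[0..g)$, each of size at most $g^2$. The following standard fact is proved in Appendix A.

**Fact 4.2.** *In $\tilde O(g^4)$ time, one can construct $O(g)$ batches such that every solution belongs to $X'\times Y_j\times Z_j$ for some batch and some $j$.*

**Proof of Theorem 1.1(b).** We process each batch separately. Partition $X'$ into sets $X_0,\dots,X_{g-1}$ of size at most $g$. Draw a random prime $\pi\in[U..2U]$, where $U=Cg^3\lceil\log N\rceil$ for a large constant $C$. Write $\bar x$ for $x\bmod\pi$.

A *query* is a triple $(c,j,z)$ with $c,j\in[0..g)$ and $z\in Z_j$, so there are at most $g^4$ queries. A *candidate* for this query is an element $x\in X_c$ such that $x+y+z\equiv0\pmod\pi$ for some $y\in Y_j$. Equivalently, $\bar x+\bar z\in W_j$, where

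$$W_j=\{v\in[0..2\pi):v\equiv-y \pmod\pi\text{ for some }y\in Y_j\}.$$

Draw $\varphi_c\in[2\pi c..2\pi c+\pi)$ uniformly and independently for each $c$. Consider the following lane system with one leg and $M=M'=2\pi g$:

$$\begin{aligned}
A_0&=\{\varphi_c:c\in[0..g)\}, & B_0&=\{2\pi j+\bar z:j\in[0..g),\ z\in Z_j\},\\
A_1&=\{\varphi_c+\bar x:c\in[0..g),\ x\in X_c\}, & B_1&=\textstyle\bigcup_j(2\pi j+W_j),\\
A_2&=(\pi-1)+A_0, & B_2&=(\pi-1)+B_0.
\end{aligned}$$

Assign the shift $s=2\pi j+\bar z-\varphi_c$ to the query $(c,j,z)$. Call the query *isolated* if $\varphi_c$ is the only obstacle in lane $0$ for this shift.

For an isolated query, $\varphi_c+\pi-1$ is the only obstacle in lane $2$. Hence, $s$ has a barrier exactly when lane $1$ has an obstacle in $[\varphi_c..\varphi_c+\pi)$. The elements of $A_1$ in this interval are the numbers $\varphi_c+\bar x$ with $x\in X_c$, and

$$\varphi_c+\bar x+s=2\pi j+\bar x+\bar z,\qquad 0\le \bar x+\bar z<2\pi.$$

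Therefore, *the shift of an isolated query has a barrier if and only if the query has a candidate.* This remains true if we build $A_1$ from arbitrary subsets of the sets $X_c$ and count only candidates in these subsets.

**Claim 4.3.** *For a fixed query, the following holds with probability at least $1/2$: the query is isolated, and each of its candidates $x$ satisfies $x+y+z=0$ for some $y\in Y_j$.*

*Proof.* Condition on $\pi$ and $\varphi_c$. For $c'\ne c$, the value $\varphi_{c'}+s$ is uniform in an interval of length $\pi$, and this interval contains at most $2g^2$ elements of $B_0$. Isolation thus fails with probability at most $2g^3/\pi\le1/4$.

There are at most $g^3$ pairs $(x,y)\in X_c\times Y_j$. Each non-zero value $x+y+z$ has $O(1)$ prime divisors in $[U..2U]$, and this range contains $\Omega(U/\log U)$ primes. For large $C$, the probability that $\pi$ divides one of these values is at most $1/4$. ◁

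It remains to recover a candidate. Number the elements of each $X_c$ from $0$. For each $i\in[0..\lceil\log g\rceil]$, do the following.

1. Sample each element of $X'$ independently with probability $2^{-i}$.
2. For each bit position, build $A_1$ from the sampled elements whose number has a $1$ in that position. Find all shifts with barriers, using Lemma 3.1 and the assumed algorithm.
3. For each query $(c,j,z)$, read the answers for its shift as the binary number of an element $x\in X_c$. If this element exists and $-x-z\in Y$, report a solution.

Only true solutions are reported. Conversely, suppose that the batch contains a solution, and that the corresponding query satisfies the event of Claim 4.3. Let $f\ge1$ be its number of candidates. For the value $i$ with $f\le2^i<2f$, exactly one candidate is sampled with probability

$$f2^{-i}(1-2^{-i})^{f-1}\ge1/(2e).$$

In that case, Step 3 finds this candidate and reports a solution. Hence, $O(\log N)$ independent repetitions succeed with high probability.

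Each of the $O(g)$ batches requires $\tilde O(1)$ instances of length $\tilde O(g^4)$ and $\tilde O(g^4)$ further time. The total time is $\tilde O(g^{1+4\alpha})=\tilde O(N^{(1+4\alpha)/3})$. ∎

## 5 Lower Bounds for $k$ Edits

A larger budget can be spent on more legs or on more lanes. Many legs give Theorem 1.2, and many lanes give Theorem 1.3.

### 5.1 Combinatorial Algorithms

**Proof of Theorem 1.2.** Let $z$ be a sufficiently large integer constant, and set

$$b=\lceil(1-\kappa)z/2\rceil,\qquad a=z-b,\qquad e=\lfloor\nu z\rfloor-b,\qquad q=a+b+e.$$

For $z\ge2/\kappa$, we have $1\le b\le a\le e$. Moreover,

$$a-b\le\kappa z\qquad\text{and}\qquad q+2\ge z\big(\nu+(1+\kappa)/2\big).$$

We show how to detect a $q$-clique in a simple graph with $V$ vertices. Apply Lemma 4.1 with $R=V^a$, $J=V^e$, $d=V^b$, and $t=ae+1$. Identify the rows $c$, the columns $j$, and the elements of $[0..d)$ with tuples of $a$, $e$, and $b$ vertices, respectively. The sets are defined as follows.

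- For each $(i,i')\in[1..a]\times[1..e]$, there is one index $\tau$ for which $X_c^\tau$ is the neighbourhood of the $i$-th vertex of $c$, and $Y_j^\tau$ contains only the $i'$-th vertex of $j$. Here, single vertices are encoded as elements of $[0..V)\subseteq[0..d)$.
- For the remaining index $\tau$, the set $X_c^\tau$ contains the $b$-tuples that form an $(a+b)$-clique with $c$. The set $Y_j^\tau$ contains the $b$-tuples that form an $(e+b)$-clique with $j$.

These sets can be computed in $O(Jd)$ time. A pair $(c,j)$ is good if and only if $c$, $j$, and some $b$-tuple together form a $q$-clique. Thus, the graph has a $q$-clique exactly when some shift has a barrier.

As $t$ is constant, Lemma 3.1 produces a pattern of length $O(V^{a+b})=O(V^z)$, a text of length $O(V^{e+b})=O(V^{\nu z})$, and a threshold $O(V^{a-b})=O(V^{\kappa z})$. Let $G=CV^z$, with an integer constant $C$ so large that these three quantities are smaller than $G$, $G^\nu$, and $G^\kappa$, respectively. Pad the instance as in Lemma 3.1 so that

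$$k=\lfloor G^\kappa\rfloor,\qquad m=2\lfloor G^\mu\rfloor,\qquad n=4\lfloor G^\nu\rfloor.$$

Padding adds at most one group of wildcards, so there are at most $G$ groups.

We have $n\sqrt{kG}=O(V^{q+2})$. An algorithm as in the statement would therefore detect $q$-cliques in $O(V^{\nu z}+V^{(q+2)(1-\varepsilon)})$ time. For sufficiently large $z$, this is $O(V^{q-1})$, which contradicts the conjecture. ∎

### 5.2 Arbitrary Algorithms

A *test instance* with parameters $(\ell,Z)$ consists of at most $Z$ sets $X_c\subseteq[0..\ell)$, at most $Z$ sets $Y_u\subseteq[0..2\ell)$, and a list of *tests* $(c,u,\sigma)$ with $\sigma\in[0..\ell)$. Each index $u$ may appear in at most $\ell$ tests. The task is to decide which tests are *positive*, meaning that $(\sigma+X_c)\cap Y_u\ne\emptyset$.

The next fact follows by binary search; see Appendix A.

**Fact 5.1.** *Answering $n$ LCEW queries on two strings of length at most $n$ reduces, in $\tilde O(n)$ time, to solving $O(\log^2n)$ test instances, each with $\ell Z=O(n\log n)$.*

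**Lemma 5.2.** *Fix an integer $t\ge2$. Given a test instance, one can construct in $O((\ell Z)^{t/(t-1)})$ time a random lane system with $h=2t$, one leg, and $M,M'=O((\ell Z)^{t/(t-1)})$, as well as a shift $s_q$ for each test $q$. For each $q$, with probability at least $2/3$, the shift $s_q$ has a barrier if and only if $q$ is positive.*

*Proof.* Let $K=9t+33$ and $\rho=\lceil(KZ)^{1/(t-1)}\rceil$. For $\tau\in[0..t]$, let $\Delta_\tau=K\ell\rho^{t-\tau}$, and put $U=\Delta_0$. Then

$$K^2\ell Z\rho\le U=O\big((\ell Z)^{t/(t-1)}\big).$$

For all $c$ and $u$, draw $\varphi_c,\psi_u\in[0..U)$ uniformly and independently. Let $L_\tau(c)=\varphi_c-(\varphi_c\bmod\Delta_\tau)$. The intervals $[L_\tau(c)..L_\tau(c)+\Delta_\tau]$, for $\tau=0,\dots,t$, are nested and contain $\varphi_c$. The first of them is $[0..U]$.

Assign to a test $q=(c,u,\sigma)$ the shift $s_q=\psi_u+\sigma-\varphi_c$. The middle lane stores the sets:

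$$A_t=\bigcup_c(\varphi_c+X_c),\qquad B_t=\bigcup_u(\psi_u+Y_u).$$

For $\tau\in[1..t]$, lanes $\tau-1$ and $2t+1-\tau$ mark the left and right endpoints of the intervals at level $\tau$:

$$A_{\tau-1}=A_{2t+1-\tau}=\{0,\Delta_\tau,2\Delta_\tau,\dots,U\},$$

$$B_{\tau-1}=\{s_q+L_\tau(c):q=(c,u,\sigma)\text{ is a test}\},\qquad B_{2t+1-\tau}=\Delta_\tau+B_{\tau-1}.$$

All sets $A_\tau$ lie in $[0..2U)$, and all sets $B_\tau$ lie in $(-U..3U)$. To conform with Definition 2.2, one adds $U$ to all sets $B_\tau$ and to all shifts. This does not change the obstacles, so we ignore it.

Fix a test $q=(c,u,\sigma)$, and write $L_\tau=L_\tau(c)$.

**Claim 5.3.** *With probability at least $2/3$, all of the following hold.*

*(i) $\varphi_c+\ell\le L_t+\Delta_t$.*

*(ii) $|\varphi_{c'}-\varphi_c|>2\Delta_t$ for all $c'\ne c$, and $|\psi_{u'}-\psi_u|>2\Delta_t$ for all $u'\ne u$.*

*(iii) $s_q+L_\tau+i\Delta_\tau\notin B_{\tau-1}$ for all $\tau\in[1..t]$ and all integers $i$ with $0<|i|\le\rho$.*

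*Proof.* Property (i) fails with probability at most $\ell/\Delta_t=1/K$. Property (ii) fails with probability at most $2Z(4\Delta_t+1)/U\le10Z/\rho^t\le10/K$.

If (iii) fails at level $\tau$, then some test $(c',u',\sigma')$ and some $i$ with $0<|i|\le\rho$ satisfy

$$\psi_u+\sigma-(\varphi_c\bmod\Delta_\tau)+i\Delta_\tau=\psi_{u'}+\sigma'-(\varphi_{c'}\bmod\Delta_\tau).$$

We distinguish three cases.

- If $u'\ne u$, the equation holds with probability at most $1/U$ for each $i$. There are at most $\ell Z$ tests, so this case contributes at most $2\rho\ell Z/U\le2/K$.
- If $u'=u$ and $c'\ne c$, the equation implies $\varphi_{c'}-\varphi_c\equiv\sigma'-\sigma\pmod{\Delta_\tau}$. Since $\Delta_\tau$ divides $U$, this has probability $1/\Delta_\tau\le1/(K\ell)$. At most $\ell$ tests involve $u$, so this case contributes at most $1/K$.
- If $u'=u$ and $c'=c$, the equation gives $|i|\Delta_\tau=|\sigma'-\sigma|<\ell$, which is impossible.

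The total failure probability is at most $(11+3t)/K=1/3$. ◁

Assume (i)–(iii). If $q$ is positive, take $x\in X_c$ with $\sigma+x\in Y_u$. By (i) and the nesting of the intervals,

$$L_1\le\dots\le L_t\le\varphi_c+x\le L_t+\Delta_t\le\dots\le L_1+\Delta_1.$$

By construction, this sequence is a barrier for $s_q$.

Conversely, let $x_0\le\dots\le x_{2t}$ be a barrier for $s_q$. We prove by induction on $\tau\in[1..t]$ that

$$x_{\tau-1}=L_\tau\qquad\text{and}\qquad x_{2t+1-\tau}=L_\tau+\Delta_\tau.$$

Both $x_{\tau-1}$ and $x_{2t+1-\tau}$ lie in $[L_{\tau-1}..L_{\tau-1}+\Delta_{\tau-1}]$. For $\tau=1$, this interval is $[0..U]$. For $\tau>1$, the containment follows from the induction hypothesis and the monotonicity of the barrier.

The interval has length $\rho\Delta_\tau$, and it also contains $L_\tau$ and $L_\tau+\Delta_\tau$. All four numbers are multiples of $\Delta_\tau$, so

$$x_{\tau-1}=L_\tau+i\Delta_\tau,\qquad x_{2t+1-\tau}=L_\tau+\Delta_\tau+i'\Delta_\tau,\qquad |i|,|i'|\le\rho.$$

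Since both are obstacles, $s_q+L_\tau+i\Delta_\tau$ and $s_q+L_\tau+i'\Delta_\tau$ belong to $B_{\tau-1}$. By (iii), $i=i'=0$, which completes the induction.

It follows that $x_t\in[L_t..L_t+\Delta_t]$, and hence $|x_t-\varphi_c|\le\Delta_t$. As $x_t\in A_t$, property (ii) implies that $x_t=\varphi_c+x$ for some $x\in X_c$. Then $x_t+s_q=\psi_u+\sigma+x$ belongs to $B_t\cap[\psi_u..\psi_u+2\ell)$. By (ii) again, $\sigma+x\in Y_u$, so $q$ is positive. ∎

**Proof of Theorem 1.3.** Fact 2.1 shows that (2) implies (3), and (3) clearly implies (1).

Assume (1), and fix $t\ge2$ and $\varepsilon'>0$. To solve a test instance, apply Lemma 5.2, then Lemma 3.1, and then the assumed algorithm for $k=2t$. Repeat this $O(\log n)$ times and take the majority answer for each test. By Fact 5.1, we answer $n$ LCEW queries with high probability in $\tilde O(n^{(\alpha+\varepsilon')t/(t-1)})$ time. Taking $t$ large and $\varepsilon'$ small gives (2). ∎

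## 6 A Faster Algorithm via Thin Matrix Products

We use the following result as a black box.

**Fact 6.1** ([AV26, Theorem 3]). *Let $N\ge d^{18}$, and let $X\in\mathbb Z^{N\times d}$ and $Y\in\mathbb Z^{d\times N}$ have entries of absolute value $N^{O(1)}$. After deterministic preprocessing in $O(N^2/d^{0.063})$ time, any entry of $XY$ can be computed in $O(d^{0.437})$ time.*

We first extend it to long vectors and cyclic shifts.

**Lemma 6.2.** *Let $d\le\Lambda\le N^{O(1)}$, where $d$ and $\Lambda$ are powers of two and $d^{18}\le N$. For $c,u\in[0..N)$, let $a_c,b_u\in\mathbb Z^\Lambda$ have entries of absolute value $N^{O(1)}$. After deterministic preprocessing in $\tilde O(N^2\Lambda/d^{0.063})$ time, any value*

$$S(c,u,\sigma)=\sum_{x=0}^{\Lambda-1}a_c[x]\,b_u[(x+\sigma)\bmod\Lambda]$$

*can be computed in $\tilde O(\Lambda/d^{0.563})$ time.*

*Proof.* Let $\omega$ be a primitive complex $\Lambda$-th root of unity. Using the FFT, compute

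$$\hat a_c[\xi]=\sum_xa_c[x]\,\omega^{\xi x}\qquad\text{and}\qquad\check b_u[\xi]=\sum_yb_u[y]\,\omega^{-\xi y}$$

for all $\xi\in[0..\Lambda)$. By orthogonality, $\Lambda\cdot S(c,u,\sigma)=\sum_\xi\hat a_c[\xi]\,\check b_u[\xi]\,\omega^{\xi\sigma}$.

Write $\xi=\theta+\eta\Lambda/d$ with $\theta\in[0..\Lambda/d)$ and $\eta\in[0..d)$, and let $\zeta=\omega^{\Lambda/d}$. Since $\zeta^d=1$, we have $\omega^{\xi\sigma}=\omega^{\theta\sigma}\zeta^{\eta(\sigma\bmod d)}$. For each $\theta$ and each $r\in[0..d)$, define an $N\times d$ matrix and a $d\times N$ matrix by

$$X_\theta[c,\eta]=\hat a_c[\theta+\eta\Lambda/d],\qquad Y_{\theta,r}[\eta,u]=\check b_u[\theta+\eta\Lambda/d]\cdot\zeta^{\eta r}.$$

Then

$$S(c,u,\sigma)=\frac1\Lambda\sum_{\theta=0}^{\Lambda/d-1}\omega^{\theta\sigma}\,(X_\theta Y_{\theta,\,\sigma\bmod d})[c,u].\tag{1}$$

We preprocess each of the $\Lambda$ pairs $(X_\theta,Y_{\theta,r})$ with Fact 6.1. This takes $O(\Lambda N^2/d^{0.063})$ time, and building the matrices takes only $\tilde O(\Lambda Nd)$ time. A query evaluates (1) by retrieving $\Lambda/d$ entries, each in $O(d^{0.437})$ time.

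Fact 6.1 requires integer matrices. We therefore represent the matrix entries and the powers of $\omega$ as fixed-point complex numbers with error $N^{-C}$, for a constant $C$. After scaling, each complex matrix product consists of four integer products with entries of absolute value $N^{O(1)}$. When expanded, (1) has $\Lambda=N^{O(1)}$ terms, whose factors have absolute value $N^{O(1)}$. For large $C$, the total error is thus below $1/2$, and rounding recovers the integer $S(c,u,\sigma)$. ∎

**Lemma 6.3.** *Let $|P|=m$ and $|T|\le3m$. Let $d$ and $\ell$ be powers of two with $d\le\ell\le2\sqrt m$ and $d^{18}\le m/\ell$. After deterministic preprocessing in $\tilde O(m^2/(\ell d^{0.063}))$ time, any LCEW query on $P$ and $T$ can be answered in $\tilde O(\ell)$ time.*

*Proof.* Relabel the letters with integers in $[1..4m]$, and represent $\lozenge$ by $0$. As observed in [CC07], the value

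$$xy(x-y)^2=x^3y-2x^2y^2+xy^3$$

is non-negative, and it vanishes exactly when the characters $x$ and $y$ match. Whether two fragments match is therefore determined by three inner products.

A *block* is a fragment $P[c\ell..(c+1)\ell)$. Pad each block with zeros to length $2\ell$. Consider also the windows $T[u\ell..(u+2)\ell)$, padded with zeros beyond the end of $T$. We apply Lemma 6.2 three times, with $\Lambda=2\ell$ and $N=\lceil3m/\ell\rceil$, to the appropriate entrywise powers of the blocks and the windows, adding zero vectors as needed. Since $N\ge\sqrt m$, all entries are $N^{O(1)}$.

Shifts $\sigma\in[0..\ell)$ do not wrap any character of a block around. Thus, after $\tilde O(m^2/(\ell d^{0.063}))$-time preprocessing, we can test whether a block matches $T$ at any position $u\ell+\sigma$ in $\tilde O(\ell/d^{0.563})$ time.

Let $H=\lceil d^{0.063}\rceil$. A *superblock* is a fragment $P[cH\ell..(c+1)H\ell)$. We find the exact occurrences of each superblock in $T$ in $O(m\log m)$ time [CC07]. We then scan each diagonal backwards. For each superblock and each position of $T$, we store the number of consecutive superblocks that match from there on. This table is built in $\tilde O(m^2/(H\ell))$ time.

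A query extends the current match in five steps.

1. Compare characters until a block boundary of $P$ is reached. Stop at a mismatch or at the end of either string.
2. Test blocks until a superblock boundary is reached. If a block fails, go to Step 5.
3. Skip all consecutive matching superblocks using the table.
4. Test blocks until one fails.
5. Compare characters until a mismatch or the end of either string.

Here, a block fails if it does not match or if it extends beyond either string. The query makes $O(\ell)$ character comparisons and $O(H)$ block tests. It therefore takes $\tilde O(\ell+H\ell/d^{0.563})=\tilde O(\ell)$ time. ∎

**Proof of Theorem 1.4.** Let $x=m/k$. If $x<2^{36}$, the textbook $O(nm)$-time dynamic program suffices, so assume that $x\ge2^{36}$.

A fragment within edit distance $k$ of $P$ has length at most $2m$. It is thus enough to solve the problem for the $O(n/m)$ fragments of $T$ that start at multiples of $m$ and have length $3m$, truncated at the end of $T$.

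Choose powers of two $d$ and $\ell$ such that

$$\tfrac14x^{1/36}<d\le\tfrac12x^{1/36}\qquad\text{and}\qquad\sqrt{x/d^{0.063}}\le\ell<2\sqrt{x/d^{0.063}}.$$

Then $d\le\ell\le2\sqrt x\le2\sqrt m$ and $m/\ell\ge\sqrt x/2\ge d^{18}$. By Fact 2.1 and Lemma 6.3, applied to the reversed strings, each fragment is processed in time

$$\tilde O\Big(\frac{m^2}{\ell d^{0.063}}+mk\ell\Big)=\tilde O\Big(mk\sqrt{x/d^{0.063}}\Big)=\tilde O\big(mk\,x^{1/2-0.063/72}\big).$$

Since $1/2-0.063/72=0.499125$, summing over the fragments gives the claimed bound. ∎

## A Omitted Proofs from Sections 4 and 5

**Proof of Fact 4.2.** Sort each of $X$, $Y$, and $Z$, and cut it into at most $g$ groups of at most $g^2$ consecutive elements. Call a triple of groups *relevant* if the sum of their minima is at most $0$ and the sum of their maxima is at least $0$. Every solution lies in a relevant triple.

If the triple with indices $(i,j,l)$ is relevant, then the minima of $(i+t,j+t,l+t)$ have a positive sum for every $t>0$. Each of the $O(g^2)$ lines in direction $(1,1,1)$ thus contains at most one relevant triple. We list all relevant triples in $O(g^3)$ time.

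For each group $X'$ of $X$, we divide the relevant triples that involve $X'$ into batches of $g$, completing the last batch with empty sets. This gives at most $g+O(g^2)/g=O(g)$ batches, each of size $O(g^3)$. ∎

**Proof of Fact 5.1.** Give the letters distinct binary codes of a common length $O(\log n)$. In the first string, replace each letter by its code followed by the complement of its code. In the second string, replace each letter by the complement followed by the code. Replace each wildcard by zeros of the same total length.

Two characters mismatch exactly when their encodings have a $1$ at a common offset. Let $S_1$ and $S_2$ be the resulting binary strings, padded with zeros to lengths $n'$ and $4n'$, where $n'=O(n\log n)$ is a power of two that is at least the length of both encodings.

An LCEW query now asks for the first offset at which a suffix of $S_1$ and a suffix of $S_2$ both have a $1$. If there is none, the match continues to the end of one of the original strings. Split the suffix of $S_1$ into $O(\log n)$ dyadic blocks, that is, fragments $S_1[c\ell..(c+1)\ell)$ with $\ell$ a power of two. Find the first block that shares a $1$ with the corresponding fragment of $S_2$, and halve it repeatedly to locate the first such $1$.

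We run all queries in parallel, in $O(\log n)$ rounds of at most $n$ block comparisons. In each round, we group the comparisons by $\ell$, which gives $O(\log^2n)$ groups overall.

Fix one group. Let $X_c$ be the set of offsets of the ones in $S_1[c\ell..(c+1)\ell)$, and let $Y_u$ be the set of offsets of the ones in $S_2[u\ell..(u+2)\ell)$. Comparing block $c$ with the fragment of $S_2$ at position $u\ell+\sigma$ is then the test $(c,u,\sigma)$.

Finally, duplicate each set $Y_u$ as often as needed so that every copy appears in at most $\ell$ tests. This creates at most $n/\ell$ additional sets, so we may take $Z=O(n'/\ell)$. ∎
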